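\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The $p$-adic zeros of period polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and let $f$ be a newform of weight $k$ on $\Gamma_0(N)$, with $p\nmid N$. The complex zeros of the period polynomial of $f$ are known to lie on a circle. We determine the distribution of the $p$-adic zeros of the even and odd period polynomials, with an error $O(\log k)$ in the counting function, for {\it every} such $f$. The answer depends only on $s=\min\{v(a_p),\frac{k-2}{p+1}\}$. For fixed $N$ and growing $k$, the zeros accumulate at $p+2$ points of the Berkovich line, and the $p$-adic analogue of the Riemann hypothesis for period polynomials holds asymptotically if and only if the slope is $o(k)$. We deduce the Newton polygon of the critical values of $L(f,\cdot)$ up to the same error. Finally, we show that the invariant $\mu_{\min}$ of Pollack and Weston equals $s+O(\log k)$, with no restriction on the slope or on the residual representation.
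\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$. This article locates the zeros of the period polynomials of newforms of large weight in the $p$-adic projective line.

Let $f=\sum a_nq^n$ be a normalized newform of even weight $k\geq 6$ on $\Gamma=\Gamma_0(N)$, where $p\nmid N$, and put $w=k-2$. The period polynomial of $f$ is
\[
r_f(X,Y)=\int_0^{i\infty}f(\tau)(X-\tau Y)^w\,d\tau=\sum_{n=0}^w(-1)^n\binom wn i^{n+1}\Lambda(f,n+1)X^{w-n}Y^n,
\]
where $\Lambda(f,j)=(2\pi)^{-j}\Gamma(j)L(f,j)$. Let $r_f^+$ and $r_f^-$ be the sums of the terms with $n$ even and $n$ odd. Both are non-zero, since $L(f,k-1)L(f,k-2)\neq0$. By the theorems of Manin and Shimura \cite{Man73}, \cite{Shi77}, each is a multiple of a form with algebraic coefficients. Once we fix an embedding $\bar\Q\hookrightarrow\Cp$, each therefore has $w$ zeros in $\PP(\Cp)$, counted with multiplicity.

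The complex zeros are well understood. For $N=1$, Conrey, Farmer and Imamo\u{g}lu \cite{CFI13} showed that the non-trivial zeros of $r_f^-$ lie on the unit circle, and El-Guindy and Raji \cite{ER14} showed that all the zeros of $r_f$ do. Jin, Ma, Ono and Soundararajan \cite{JMOS16} proved for every $N$ that the zeros of $r_f$ lie on $|z|=N^{-1/2}$ and equidistribute there. This is called the Riemann hypothesis for period polynomials; see \cite{DR18} for a survey.

Much less is known at the finite places. The valuations of the zeros are governed by those of the ratios of critical values, whose factorizations were tabulated in \cite{Man73} and related to the Bloch--Kato conjecture by Dummigan \cite{Dum00}. For fixed $p$ and large $k$ one is far outside the Fontaine--Laffaille range. In that range of weights, Pollack and Weston \cite{PW11} studied the $p$-adic size of the modular symbols of forms of Serre weight $2$, assuming that $k<p^2+1$ or that the slope is less than $p-1$. See \cite{GL25} for other Serre weights. To our knowledge, the $p$-adic distribution of the zeros has not been determined in any case. We determine it for all slopes.

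We need some notation. Let $v$ be the valuation of $\Cp$ with $v(p)=1$. Write points of $\PP(\Cp)$ as $z=(z_1:z_2)$ with $\min\{v(z_1),v(z_2)\}=0$, and put $d(z,z')=v(z_1z_2'-z_2z_1')$. The sets $\{z':d(z,z')\geq t\}$ are the closed discs of radius $p^{-t}$. The counting function of a non-zero binary form $P$ is
\[
Z_P(z,t)=\sum_{P(\alpha)=0}\min\{t,d(z,\alpha)\}=\int_0^t\#\{\alpha:P(\alpha)=0,\ d(z,\alpha)\geq u\}\,du .
\]
Let $\cX=\{0,1,\ldots,p-1,\infty\}$. For $x\in\cX$ put $\rho_x(z)=\min\{1,d(z,x)\}$. At most one of these numbers is non-zero, and we write $\rho(z)$ for their sum. Finally, set
\[
s=s(f)=\min\Big\{v(a_p),\ \frac{w}{p+1}\Big\}.
\]
The case $a_p=0$ is allowed. Our main result is the following.

\begin{theorem}\label{main}
There is a constant $C=C(p,N)$ such that, for every $f$ as above and $r=r_f^\pm$, we have
\[
\big|Z_r(z,t)-s\cdot\min\{t,\rho(z)\}\big|\leq C(1+t)\log k
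\]
for all $z\in\PP(\Cp)$ and all $t\geq0$.
\end{theorem}

This is proved in Section~\ref{sec:zeros}, using Theorems~\ref{small}, \ref{large} and \ref{content}.

The theorem has a simple meaning on the Berkovich projective line. Let $\zeta$ be the Gauss point, and for $x\in\cX$ let $\zeta_x$ be the point attached to the disc $\{z:d(z,x)\geq1\}$. These are a vertex of the Bruhat--Tits tree and its $p+1$ neighbours. Write $[\xi]$ for the Dirac measure at $\xi$.

\begin{corollary}\label{equi}
Let $f$ run through a sequence of newforms of level $N$ with $k\to\infty$ and $s/w\to\sigma$. Then
\[
\frac1w\sum_{r_f^\pm(\alpha)=0}[\alpha]\ \longrightarrow\ \big(1-(p+1)\sigma\big)[\zeta]+\sigma\sum_{x\in\cX}[\zeta_x]
\]
weakly. In particular, the valuations of the zeros have limiting distribution $\sigma[-1]+(1-2\sigma)[0]+\sigma[1]$.
\end{corollary}

\begin{proof}
The function $\alpha\mapsto\min\{t,d(z,\alpha)\}$ extends continuously to the Berkovich line. It takes the value $0$ at $\zeta$ and $\min\{t,\rho_x(z)\}$ at $\zeta_x$. By Theorem~\ref{main}, the convergence holds against these functions. Together with the constants they span the continuous piecewise affine functions, which are dense in all continuous functions \cite[Proposition 5.4]{BR10}. For the last assertion, push forward by the valuation, which is $1$ at $\zeta_0$, is $-1$ at $\zeta_\infty$, and is $0$ at the other $p$ points.
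\end{proof}

The $p$-adic counterpart of the circle $|z|=N^{-1/2}$ is the set $v(z)=0$. Thus the zeros concentrate there exactly when $v(a_p)=o(k)$.

Next, we turn to the critical values. Fix a parity. For $0\leq n\leq w$ of that parity, let $\lambda_n$ be the valuation of $i^{n+1}\Lambda(f,n+1)/\Omega$, where the period $\Omega$ is chosen so that these numbers are algebraic and $\min_n\lambda_n=0$.

\begin{corollary}\label{newton}
With $C$ as in Theorem~\ref{main}, and implied constants depending only on $p$ and $N$, the following hold.
\begin{enumerate}
\item[$(i)$] For $C\log k\leq y\leq w-C\log k$, the lower convex hull of the points $(n,\lambda_n)$ has height
\[
\max\{0,\ s-y,\ s-(w-y)\}+O(\log k)
\]
at $y$.
\item[$(ii)$] We have $\lambda_n\geq s-n-O(\log k)$ for all $n$, and $\lambda_n=s+O(\log k)$ for some $n=O(\log k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $v\binom wn\leq\log_pw$. Hence, for $t\geq0$, the functions
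\[
A(t)=\min_n(\lambda_n+nt),\qquad B(t)=\min_n(\lambda_n+(w-n)t)
\]
differ from $Z_r(\infty,t)$ and $Z_r(0,t)$ by $O(\log k)$; see \eqref{gauss}. The height of the hull at $y$ is the supremum of $A(t)-ty$ and $B(t)-t(w-y)$ over $t\geq0$. So $(i)$ follows from Theorem~\ref{main}. The inequality in $(ii)$ is the estimate for $A(1)$. If the minimum $A(2)$ is attained at $n$, then $\lambda_n+2n\leq s+O(\log k)$. Combined with that inequality, this gives the rest of $(ii)$.
\end{proof}

Finally, let $\varphi_f^\pm$ be the modular symbols of $f$, each scaled to be integral and non-zero modulo the maximal ideal (see Section~\ref{sec:symbols}). Following \cite{PW11}, put
\[
\mu^\pm_{\min}(f)=\min_D\ v\big(\varphi_f^\pm(D)(1,0)\big),
\]
where $D$ runs over the divisors of degree zero on $\PP(\Q)$. This is a lower bound for the $\mu$-invariants of the Mazur--Tate elements of $f$ of that sign. Pollack and Weston prove that $\mu_{\min}\leq v(a_p)$ when $0<v(a_p)<p-1$, under hypotheses on the residual representation \cite[Theorem 2]{PW11}. They leave higher slopes open. We prove the following.

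\begin{theorem}\label{mumin}
There is a constant $C'=C'(p,N)$ such that every $f$ as above satisfies
\[
s-1-\log_pw\ \leq\ \mu_{\min}^\pm(f)\ \leq\ s+C'\log k .
\]
\end{theorem}

This is proved in Section~\ref{sec:mu}.

\begin{remark}
We add some examples and comments.
\begin{enumerate}
\item For the cusp form of weight $12$ and level $1$, the form $r_f^-$ is proportional to
\[
XY(X^2-4Y^2)(4X^2-Y^2)(X^2-Y^2)^2 .
\]
If $p=2$, then $s=3$, and $Z_r(x,1)=3,4,3$ for $x=0,1,\infty$.
\item In the high slope example of \cite{PW11} one has $p=3$, $k=18$, $v(a_p)=5$ and $\mu_{\min}=4$. Here $s=16/4=4$.
\item The threshold $w/(p+1)$ is essentially the one in Gouv\^ea's observations on slopes \cite{Gou01}. We neither use nor prove any bound on $v(a_p)$.
\item We do not compute $C$ and $C'$, and we do not treat primes dividing $N$. Corollary~\ref{newton} gives no upper bound for the valuation of a prescribed critical value.
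\end{enumerate}
\end{remark}

We now outline the proofs. The equation $T_p\varphi=a_p\varphi$ is a linear relation $a_pG=\sum_{x\in\cX}F_x$ among $p+2$ forms of degree $w$. In Section~\ref{sec:prelim} we find a number $J$, close to $s$, with the following property. If none of these forms is unexpectedly small, then $G$ has at least about $J$ zeros near every $x$, and $F_x$ has at least about $w-J$ zeros near $x$. The Wronskian of their span then has about $w$ zeros near each of the $p+1$ points of $\cX$. But its degree is at most $(p+1)w$. So there is no room left, and the zeros of $G$ and of the $F_x$ cannot cluster in any other way. Section~\ref{sec:relations} makes this precise. The main work is to exclude approximate linear relations. In Section~\ref{sec:periods} we move along the tree to show that the period polynomial is never unexpectedly small, and conclude.

Counting zeros with a Wronskian goes back to Cartan \cite{Car33}; see \cite{BM86} for function fields and \cite{CY97} for non-archimedean fields. The logarithmic loss in Lemma~\ref{wnorm} is of the kind found by Dwork and Robba \cite{DR80}. The test forms in Lemma~\ref{interp} adapt the device of killing terms of the Hecke operator by multiples of powers of $X^pY-XY^p$, used in \cite{BG09} and \cite{BGV26}. The appeal to $\mathrm{SL}_2(\Z[1/p])$ in Section~\ref{sec:content} is in the spirit of Ihara's lemma \cite{Rib84}.

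\section{Preliminaries}\label{sec:prelim}

In this section, we collect some estimates for binary forms and recall the modular symbols of $f$. Let $\cO$ be the ring of integers of $\Cp$, and let $V_w$ be the space of binary forms of degree $w$ over $\Cp$. Matrices act on the right by
\[
\big(P|\mat abcd\big)(X,Y)=P(aX+bY,cX+dY).
\]
Throughout, we put
\[
\ell=1+\log_pw .
\]

\subsection{Norms of binary forms}

Let $v(P)$ be the least valuation of a coefficient of $P$. For $t\geq0$ put
\[
v_{z,t}(P)=v(P)+Z_P(z,t),\qquad v_{z,t}(0)=\infty .
\]
The group $\mathrm{GL}_2(\cO)$ preserves $v$ and $d$. If $\kappa\in\mathrm{GL}_2(\cO)$ sends $0$ to $z$, and $(P|\kappa)(u,1)=\sum c_nu^n$, then
\begin{equation}\label{gauss}
v_{z,t}(P)=\min_n\,(v(c_n)+nt).
\end{equation}
Indeed, both sides are additive in products and they agree on linear forms. So $v_{z,t}$ is the valuation given by the supremum norm on a disc, and it satisfies the ultrametric inequality.

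We use the following facts freely. The function $t\mapsto Z_P(z,t)$ is concave and non-decreasing, and vanishes at $0$. We have $Z_P(z,t)=Z_P(z',t)$ if $t\leq d(z,z')$. Concavity gives
\begin{equation}\label{extrapolate}
Z_P(z,2)\leq3Z_P(z,1)-2Z_P(z,\tfrac12).
\end{equation}
Since the points of $\cX$ are distinct modulo $p$, we also have
\begin{equation}\label{total}
\sum_{x\in\cX}Z_P(x,t)\leq t\deg P .
\end{equation}

The next lemma treats the case in which such a count is nearly sharp. For $S\subset\cX$, put $\rho_S=\sum_{x\in S}\rho_x$.

\begin{lemma}\label{count}
Let $S\subset\cX$ be non-empty and let $n,E\geq0$ be real. Suppose that $P\neq0$, that $\deg P\leq|S|n$, and that $Z_P(x,1)\geq n-E$ for all $x\in S$. Then, for all $z$,
\[
Z_P(z,1)\leq n\rho_S(z)+3|S|E .
\]
\end{lemma}

\begin{proof}
Let $\beta$ run over the zeros of $P$. The hypotheses give
\[
\sum_\beta(1-\rho_S(\beta))\leq|S|E,\qquad Z_P(x,1)\leq n+|S|E\quad(x\in S).
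\]
Choose $x\in S$ with $\rho_x(z)=\rho_S(z)$, and call this number $c$. It is enough to prove
\[
\min\{1,d(z,\beta)\}\leq c\,\rho_x(\beta)+2(1-\rho_S(\beta))
\]
and to sum over $\beta$. This is clear if $d(z,\beta)=0$. Otherwise $\rho_S(\beta)=\rho_x(\beta)$; call this number $b$. If $b\neq c$, the left side is $\min\{b,c\}\leq c\leq cb+1-b$. If $b=c$, the right side is $1+(1-c)^2\geq1$.
\end{proof}

We also need to measure linear dependence. The monomial basis defines a valuation $v$ on each exterior power of $V_w$. The {\it defect} of non-zero forms $P_1,\ldots,P_n$ is
\[
\delta(P_1,\ldots,P_n)=v(P_1\wedge\cdots\wedge P_n)-\sum_iv(P_i)\in[0,\infty].
\]
A family is orthonormal if $v(\sum c_iP_i)=\min v(c_i)$ for all scalars $c_i$. By Gaussian elimination, every subspace of $V_w$ has an orthonormal basis, and such a basis extends to one of any larger subspace. Hence, for linearly independent $P_1,\ldots,P_{n-1}$,
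\begin{equation}\label{wedge}
v(P_1\wedge\cdots\wedge P_n)=v(P_1\wedge\cdots\wedge P_{n-1})+\max_{H\in\langle P_1,\ldots,P_{n-1}\rangle}v(P_n-H).
\end{equation}

\subsection{Wronskians}

Polynomials that are independent modulo $p$ can have a Wronskian that vanishes modulo $p$. The following lemma bounds the loss. We write $\mathrm{Wr}(P_1,\ldots,P_m)=\det(P_j^{(i-1)})$.

\begin{lemma}\label{wnorm}
Let $P_1,\ldots,P_m\in\Cp[u]$ be linearly independent and of degree at most $n$, where $n\geq1$. Then
\[
v(\mathrm{Wr}(P_1,\ldots,P_m))\leq v(P_1\wedge\cdots\wedge P_m)+c_m(1+\log_pn),
\]
where $c_m$ depends only on $m$.
\end{lemma}

\begin{proof}
A change of basis alters both sides by the same amount, so we may assume that the $P_i$ are orthonormal. The case $m=1$ is trivial.

Let $P,Q$ be an orthonormal pair of degree at most $n$. We claim that $v(\mathrm{Wr}(P,Q))\leq\log_pn$. Choose $c\in\cO$ such that $P(c)$ is a unit, and expand $Q/P=\sum b_j(u-c)^j$ with $b_j\in\cO$. The reduction of $Q-b_0P$ is a non-zero polynomial of degree at most $n$. It vanishes at the reduction of $c$ to some order $j$ with $1\leq j\leq n$, and then $b_j$ is a unit. Every coefficient of $(Q/P)'=\mathrm{Wr}(P,Q)/P^2$ has valuation at least $v(\mathrm{Wr}(P,Q))$. One of them is $jb_j$, which proves the claim.

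Now let $m\geq2$ and put $R_i=\mathrm{Wr}(P_1,P_i)$ for $2\leq i\leq m$. These have degree at most $2n$. By the claim, $v(\sum e_iR_i)\leq\min v(e_i)+\log_pn$ for all scalars $e_i$. So \eqref{wedge} gives $v(R_2\wedge\cdots\wedge R_m)\leq(m-1)\log_pn$. Since
\[
\mathrm{Wr}(R_2,\ldots,R_m)=P_1^{m-2}\,\mathrm{Wr}(P_1,\ldots,P_m)
\]
and $v(P_1)=0$, the lemma follows by induction on $m$.
\end{proof}

\begin{lemma}\label{wronskian}
Let $L\subset V_w$ have dimension $m$, with $1\leq m\leq p+1$. There is a non-zero form $W_L$ of degree at most $mw$ such that
\[
Z_{W_L}(z,t)\geq\sum_{i=1}^nZ_{P_i}(z,t)-\delta(P_1,\ldots,P_n)-c\,\ell
\]
for all independent $P_1,\ldots,P_n\in L$, all $z$ and all $0\leq t\leq1$. Here $c$ depends only on $p$.
\end{lemma}

\begin{proof}
For a basis $P_1,\ldots,P_m$ of $L$, put $W_L=\det(\partial_X^{m-i}\partial_Y^{i-1}P_j)$. This is the classical Wronskian covariant, of degree $m(w-m+1)$. Up to a non-zero scalar, it is independent of the basis and commutes with linear changes of variables. By Euler's identity, $W_L(u,1)$ is a non-zero multiple of $\mathrm{Wr}=\mathrm{Wr}(P_1(u,1),\ldots,P_m(u,1))$.

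We may therefore assume that $z=0$. Scale the given $P_i$ so that $v(P_i)=0$. Complete them to a basis of $L$ by forms of valuation $0$, in such a way that $v(P_1\wedge\cdots\wedge P_m)=\delta(P_1,\ldots,P_n)$. By \eqref{gauss}, differentiation lowers $v_{0,t}$ by at most $t$. Thus
\[
v_{0,t}(\mathrm{Wr})\geq\sum_{i=1}^nZ_{P_i}(0,t)-\binom m2t .
\]
Now subtract $v(\mathrm{Wr})$ and apply Lemma~\ref{wnorm}.
\end{proof}

\subsection{An interpolation lemma}

Put $g_x=\mat1{-x}0p$ for $x\in\cX\smallsetminus\{\infty\}$, put $g_\infty=\mat p001$, and let $g_x^*=pg_x^{-1}$. By \eqref{gauss}, for $P,Q\in V_w$ we have
\begin{equation}\label{dictionary}
v_{x,1}(P)=v(P|g_x^*),\qquad v_{x,1}(Q|g_x)=w+v(Q).
\end{equation}
The following lemma limits the cancellation among forms of the shape $Q_x|g_x$.

\begin{lemma}\label{interp}
Let $S\subset\cX$. For $x\in S$ let $Q_x\in V_w$ and $F_x=Q_x|g_x$. Suppose that $m=\min_xv(F_x)$ is finite and that
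\[
\sum_{x\in S}\max\{0,\ m+\ell-v(Q_x)\}\leq w .
\]
Then $v(\sum_{x\in S}F_x)\leq m+\ell$. The hypothesis holds if all $v(Q_x)\geq0$ and $|S|(m+\ell)\leq w$.
\end{lemma}

\begin{proof}
For $P=\sum P_iX^{w-i}Y^i$ and $R=\sum R_iX^{w-i}Y^i$, consider the $\mathrm{SL}_2$-invariant pairing
\[
\langle P,R\rangle=\sum_i(-1)^i\binom wi^{-1}P_iR_{w-i}.
\]
By Kummer's theorem, $v(\langle P,R\rangle)\geq v(P)+v(R)-\log_pw$. The pairing vanishes if $A^{w-j+1}\mid P$ and $A^j\mid R$ for some linear form $A$.

Put $(A_x,B_x)=(X-xY,Y)$ for $x\neq\infty$, and $(A_\infty,B_\infty)=(Y,X)$. Then
\[
F_x=\sum_ic_{x,i}A_x^{w-i}B_x^i,\qquad v(c_{x,i})\geq i+v(Q_x).
\]
Let $j_x$ be the least non-negative integer with $j_x+v(Q_x)>m+\log_pw$. By hypothesis, $\sum j_x\leq w$. Let $H_x$ be the sum of the terms of $F_x$ with $i<j_x$. Then $A_x^{w-j_x+1}\mid H_x$ and $v(F_x-H_x)>m+\log_pw$. So it suffices to show that $v(\sum H_x)\leq m+\log_pw$.

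Choose $y\in S$ and $i<j_y$ with $v(c_{y,i})=m$. For $x\neq y$, the coefficient of $B_y$ in $A_x$, written in the basis $A_y,B_y$, is a unit. Moreover $w-\sum_{x\neq y}j_x\geq j_y$. Hence there is an integral form $R\in V_w$ with
\[
\prod_{x\neq y}A_x^{j_x}\ \Big|\ R,\qquad R\equiv A_y^iB_y^{w-i}\pmod{A_y^{j_y}} .
\]
Then $\langle\sum H_x,R\rangle=\pm c_{y,i}\binom wi^{-1}$, which has valuation at most $m$. The lemma follows.
\end{proof}

\subsection{Modular symbols}\label{sec:symbols}

Let $\Delta_0$ be the group of divisors of degree zero on $\PP(\Q)$, and write $\{b,c\}$ for the divisor $(c)-(b)$. Define
\[
\xi(\{b,c\})=\int_b^cf(\tau)(X-\tau Y)^w\,d\tau,\qquad \xi^\pm(D)=\tfrac12\big(\xi(D)\pm\xi(\iota D)|\iota\big),\qquad\iota=\mat{-1}001 .
\]
There are periods $\Omega^\pm$ such that $\varphi_f^\pm=\xi^\pm/\Omega^\pm$ has coefficients in the Hecke field of $f$ \cite{Shi77}; see also \cite[\S2]{PW11}, where our $(X,Y)$ is written $(Y,-X)$. Fix a sign and write $\varphi=\varphi_f^\pm$. For $D\in\Delta_0$ and $\gamma\in\Gamma$ we have
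\begin{equation}\label{hecke}
\varphi(\gamma D)|\gamma=\varphi(D),\qquad a_p\,\varphi(D)=\sum_{x\in\cX}\varphi(g_xD)|g_x .
\end{equation}
If $D_0=\{0,\infty\}$, then $\varphi(D_0)$ is a non-zero multiple of $r_f^\pm$.

Let $\widetilde\Gamma$ be the group of matrices over $\Z[1/p]$ with lower left entry divisible by $N$ and determinant in $p^{\Z}$. Let $\Delta\subset\Delta_0$ be a $\widetilde\Gamma$-stable subgroup containing $D_0$. As $\Delta_0$ is a finitely generated $\Z[\Gamma]$-module, the valuations of the coefficients of the $\varphi(D)$ are bounded below. They also lie in a discrete set. We say that $\varphi$ is {\it normalized on $\Delta$} if it is scaled so that $\min_{D\in\Delta}v(\varphi(D))=0$. In that case we put
\begin{equation}\label{depth}
J=\min_{D\in\Delta}v(\varphi(D)|g_0).
\end{equation}

\begin{definition}
A {\it Hecke relation} of degree $w$ and depth $J\geq0$ is an identity
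\[
aG=\sum_{x\in\cX}F_x,\qquad F_x=Q_x|g_x,
\]
with $a\in\Cp$ and $G,Q_x\in V_w$, such that for all $x\in\cX$
\begin{enumerate}
\item[(H1)] $J\leq\min\{v(a),\frac w{p+1}\}\leq J+\ell$,
\item[(H2)] $v(G)\geq0$ and $v_{x,1}(G)\geq J$,
\item[(H3)] $v(Q_x)\geq0$ and $v(F_x)\geq J$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{isrelation}
Let $\varphi$ be normalized on $\Delta$. For every $D\in\Delta$, the data $a=a_p$, $G=\varphi(D)$ and $Q_x=\varphi(g_xD)$ form a Hecke relation of depth \eqref{depth}. In particular, $s-\ell\leq J\leq s$.
\end{lemma}

We call this {\it the relation at $D$}.

\begin{proof}
The double coset $\Gamma g_0\Gamma$ is the disjoint union of the $\Gamma g_x$, and it contains every $g_x^*$. By \eqref{hecke}, we have $v(\varphi(D')|g)\geq J$ for all $D'\in\Delta$ and all $g$ in this double coset. With \eqref{dictionary}, this gives (H2) and (H3).

Condition (H1) does not depend on $D$. First choose $D$ with $v(G)=0$. Then $v(a)\geq J$ by (H3), and $(p+1)J\leq w$ by (H2) and \eqref{total}. Next choose $D$ with $v(F_0)=J$, which is possible since $g_0\Delta=\Delta$. If $(p+1)(J+\ell)\leq w$, then Lemma~\ref{interp} gives $v(a)\leq v(aG)\leq J+\ell$. Otherwise $w/(p+1)<J+\ell$.
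\end{proof}

\section{Zeros in a Hecke relation}\label{sec:relations}

In this section, we locate the zeros of the forms in a Hecke relation.

It is convenient to work with a sequence of relations in which $w\to\infty$. All the data, including any auxiliary points $z$ and numbers $t$, may vary along the sequence, and finitely many terms may be ignored. A quantity $A\in[0,\infty]$ is called {\it large} if $A/\ell\to\infty$. To prove that a quantity is $O(\ell)$, it is enough to show that it is not large along any subsequence. We may therefore pass to subsequences at will. In particular, we may assume that each of finitely many given quantities is either $O(\ell)$ or large.

Put $e_x=v(F_x)-J\geq0$. We assume that each $e_x$ is either $O(\ell)$ or large, and set
\[
S=\{x\in\cX:e_x=O(\ell)\}.
\]
By (H2), (H3), \eqref{dictionary} and concavity, for $0\leq t\leq1$ we have
\begin{equation}\label{lower}
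v_{x,t}(G)\geq Jt\quad(x\in\cX),\qquad Z_{F_x}(x,t)\geq(w-J)t-O(\ell)\quad(x\in S).
\end{equation}

Let $T\subset S$ be non-empty, and suppose that $|T|\leq p$ or that $J=O(\ell)$. Since $J\leq w/(p+1)$, we then have $|T|(J+O(\ell))\leq w$. Scaling so that $\min v(c_x)=0$ and applying Lemma~\ref{interp}, we obtain
\begin{equation}\label{independent}
v\Big(\sum_{x\in T}c_xF_x\Big)\leq\min_{x\in T}v(c_x)+J+O(\ell),
\end{equation}
uniformly in the scalars $c_x$.

\subsection{The case of small depth}

\begin{theorem}\label{small}
Assume that $J=O(\ell)$. Then $v(G)=O(\ell)$ if and only if $S\neq\emptyset$. In that case $Z_G(z,1)=O(\ell)$ for all $z$, except possibly when $S=\{x\}$ and $\rho_x(z)>0$.
\end{theorem}

\begin{proof}
By (H1), we have $v(a)=O(\ell)$. Put $H=\sum_{x\in S}F_x$, so that $v(aG-H)$ is large. If $S=\emptyset$, it follows that $v(G)$ is large. If $S\neq\emptyset$, then $v(H)=O(\ell)$ by \eqref{independent}, and so $v(G)=O(\ell)$.

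Assume that $S\neq\emptyset$, and let $L$ be the span of the $F_x$ with $x\in S$. By Lemma~\ref{wronskian} and \eqref{lower}, we have $Z_{W_L}(x,1)\geq w-O(\ell)$ for $x\in S$. So Lemma~\ref{count} gives
\[
Z_{W_L}(z,1)\leq w\rho_S(z)+O(\ell).
\]
If $\rho_S(z)=0$, then Lemma~\ref{wronskian} yields $Z_H(z,1)=O(\ell)$. Suppose instead that $\rho_x(z)>0$ for some $x\in S$, and that $|S|\geq2$. Then $\delta(F_x,H)=O(\ell)$ by \eqref{wedge} and \eqref{independent}. Hence
\[
Z_{F_x}(z,1)+Z_H(z,1)\leq w\rho_x(z)+O(\ell).
\]
But $Z_{F_x}(z,1)\geq Z_{F_x}(x,\rho_x(z))\geq w\rho_x(z)-O(\ell)$. So again $Z_H(z,1)=O(\ell)$.

In both cases $v_{z,1}(H)=O(\ell)$, while $v_{z,1}(aG-H)$ is large. Thus $v_{z,1}(G)=O(\ell)$.
\end{proof}

\subsection{The case of large depth}

We first show that a combination of at most $p$ of the $F_x$ cannot have many zeros near every point of $\cX$.

\begin{lemma}\label{proper}
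Let $T\subset S$ with $1\leq|T|\leq p$, and let $0<t\leq1$. Suppose that $H$ is a non-zero linear combination of the $F_x$ with $x\in T$, and that
\[
Z_H(y,t)\geq Jt-O(\ell)\qquad\text{for all }y\in\cX .
\]
Then $Jt=O(\ell)$.
\end{lemma}

\begin{proof}
Suppose that $Jt$ is large. We claim that $\delta(F_x,H)=O(\ell)$ for each $x\in T$. If not, we may assume that $\delta=\delta(F_x,H)$ is large. Choose $t'\leq t$ with $Jt'=\min\{Jt,\delta\}$, which is large. By \eqref{wedge}, there are multiples $F'$ of $F_x$ and $H'$ of $H$, both of valuation $0$, with $v(F'-H')\geq\delta$. By concavity, $v_{y,t'}(H')\geq Jt'-O(\ell)$ for all $y$. The same bound therefore holds for $v_{y,t'}(F')=Z_{F_x}(y,t')$. Using it for $y\neq x$ and \eqref{lower} for $y=x$, we deduce from \eqref{total} that
\[
wt'\geq(w-J)t'+pJt'-O(\ell).
\]
As $p\geq2$, this is impossible. This proves the claim.

Let $L$ be the span of the $F_x$ with $x\in T$. Apply Lemma~\ref{wronskian} to the pair $F_x,H$ at each $x\in T$, and to $H$ alone at the other points of $\cX$. With \eqref{total} and \eqref{lower}, this gives
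\[
|T|wt\geq\sum_{x\in\cX}Z_{W_L}(x,t)\geq|T|wt+(p+1-|T|)Jt-O(\ell).
\]
Since $|T|\leq p$, we have a contradiction.
\end{proof}

\begin{theorem}\label{large}
Assume that $J$ is large.
\begin{enumerate}
\item[$(i)$] If $S\neq\emptyset$, then $S=\cX$, and $v(Q_x)=O(\ell)$ for all $x$.
\item[$(ii)$] If $v(G)=O(\ell)$, then $Z_G(z,1)\leq J\rho(z)+O(\ell)$ for all $z$.
\item[$(iii)$] If $S\neq\emptyset$ and $v(G)=O(\ell)$, then $Z_{F_x}(z,1)\leq(w-J)\rho_x(z)+O(\ell)$ for all $x$ and $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: if $S\neq\emptyset$, then $S=\cX$.} Suppose not, and put $H=\sum_{x\in S}F_x$. By \eqref{independent}, we have $v(H)\leq J+O(\ell)$. Choose $t$ such that $Jt$ is the minimum of $J$ and the $e_y$ with $y\notin S$. Then $t\leq1$ and $Jt$ is large. Since $H=aG-\sum_{y\notin S}F_y$, it follows from (H1) and \eqref{lower} that $v_{x,t}(H)\geq J+Jt$ for all $x\in\cX$. This contradicts Lemma~\ref{proper}.

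\textbf{Step 2: the case $S\neq\emptyset$ and $v(G)=O(\ell)$.} We prove the bounds in $(ii)$ and $(iii)$. By Step 1, $S=\cX$. We claim that
\[
\delta(F_x,F_y,G)=O(\ell)\qquad\text{for }x\neq y .
\]
By \eqref{wedge} and \eqref{independent}, we have $\delta(F_x,F_y)=O(\ell)$. So if the claim fails, there is $H\in\langle F_x,F_y\rangle$ such that $v(G-H)$ is large. Then $v(H)=O(\ell)$. Choose $t$ with $Jt=\min\{J,v(G-H)\}$. By \eqref{lower}, $v_{x',t}(H)\geq Jt$ for all $x'\in\cX$. This contradicts Lemma~\ref{proper} for $T=\{x,y\}$, and proves the claim. It follows that $\delta(F_x,G)=O(\ell)$ as well.

Let $L$ be the span of $G$ and all the $F_x$. The Hecke relation shows that $\dim L\leq p+1$, whether or not $a=0$. Lemma~\ref{wronskian} for the pair $F_x,G$ gives
\[
Z_{W_L}(x,1)\geq(w-J)+J-O(\ell)\qquad(x\in\cX).
\]
By Lemma~\ref{count}, $Z_{W_L}(z,1)\leq w\rho(z)+O(\ell)$ for all $z$. Given $z$, choose $x$ with $\rho_x(z)=\rho(z)$, and let $y\neq x$. By Lemma~\ref{wronskian} and the claim,
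\[
Z_{F_x}(z,1)+Z_{F_y}(z,1)+Z_G(z,1)\leq w\rho(z)+O(\ell).
\]
By \eqref{lower} with $t=\rho(z)$, the three terms on the left are at least $(w-J)\rho(z)-O(\ell)$, $0$ and $J\rho(z)-O(\ell)$. So each of these lower bounds is sharp up to $O(\ell)$. This proves $(iii)$, and proves $(ii)$ when $S\neq\emptyset$.

\textbf{Step 3: end of the proof of $(ii)$.} Suppose that $v(G)=O(\ell)$ and $S=\emptyset$. Then $v(a)-J$ is large, so (H1) gives $w/(p+1)\leq J+\ell$. Now apply Lemma~\ref{count} to $G$, with the set $\cX$ and $n=w/(p+1)$.

\textbf{Step 4: end of the proof of $(i)$.} We have $S=\cX$. Suppose that some $v(Q_y)$ is large, and put $m=\min_xv(F_x)=J+O(\ell)$. Then
\[
\sum_{x\in\cX}\max\{0,m+\ell-v(Q_x)\}\leq(p+1)(m+\ell)-\min\{m+\ell,v(Q_y)\}.
\]
The first term on the right is at most $w+O(\ell)$, and the minimum is large. So Lemma~\ref{interp} applies and gives $v(aG)\leq J+O(\ell)$. By (H1), $v(G)=O(\ell)$. Now \eqref{dictionary} and $(iii)$ give
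\[
w+v(Q_y)=v(F_y)+Z_{F_y}(y,1)\leq w+O(\ell),
\]
which is a contradiction.
\end{proof}

\section{Period polynomials}\label{sec:periods}

In this section, we prove Theorems~\ref{main} and \ref{mumin}. We work with a sequence of newforms of level $N$ with $w\to\infty$, and keep the conventions of Section~\ref{sec:relations}. We may assume that $J$ is either $O(\ell)$ or large.

\subsection{The size of the period polynomial}\label{sec:content}

Let $\Delta_1$ be the subgroup of $\Delta_0$ generated by the divisors $gD_0$ with $g\in\widetilde\Gamma$. We use the following theorem of Vaserstein \cite{Vas72}; see also \cite{Lie81}. {\it The matrices $\mat1b01$ and $\mat10{Nc}1$, with $b,c\in\Z[1/p]$, generate a subgroup of finite index in $\mathrm{SL}_2(\Z[1/p])$.}

\begin{lemma}\label{fg}
The $\Z[\Gamma]$-module $\Delta_1$ is generated by finitely many of the divisors $gD_0$.
\end{lemma}

\begin{proof}
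Consider the graph formed by the edges joining $g0$ to $g\infty$, for $g\in\widetilde\Gamma$. The group $\widetilde\Gamma$ permutes its connected components transitively. Each of the matrices in Vaserstein's theorem fixes $0$ or $\infty$, and so does $g_0$. Hence they all stabilize the component of the edge joining $0$ to $\infty$. That stabilizer therefore has finite index in $\widetilde\Gamma$, and there are finitely many components.

The group $\Delta_1$ is the direct sum of the groups of divisors of degree zero on the vertex sets of the components. The stabilizer in $\Gamma$ of a component has finite index. So it is finitely generated, and it has finitely many orbits on $\PP(\Q)$. Each summand is thus finitely generated over the corresponding stabilizer. It follows that $\Delta_1$ is a finitely generated $\Z[\Gamma]$-module, and each generator involves only finitely many of the $gD_0$.
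\end{proof}

\begin{theorem}\label{content}
Let $\varphi$ be normalized on $\Delta_1$. Then $v(\varphi(gD_0))=O(\ell)$ for every fixed $g\in\widetilde\Gamma$.
\end{theorem}

\begin{proof}
Call a fixed divisor $D\in\Delta_1$ {\it full} if $v(\varphi(D))=O(\ell)$. This property is preserved by $\Gamma$. We claim that if $D$ is full, then so is $g_yg_xD$ for all $x,y\in\cX$.

Put $G=\varphi(D)$. We have $g_x^*\in\Gamma g_{x'}$ for some $x'$, and $g_x^*g_xD=D$. So one of the terms on the right side of the relation at $g_xD$ is $G|g_x^*$. By \eqref{dictionary}, its valuation is $v_{x,1}(G)$.

Suppose that $J$ is large. By Theorem~\ref{large}~$(ii)$ for the relation at $D$, this valuation is $J+O(\ell)$. The claim now follows from Theorem~\ref{large}~$(i)$ for the relation at $g_xD$.

Suppose that $J=O(\ell)$, and let $S$ be the set attached to the relation at $D$. If $x\in S$, then $v(\varphi(g_xD))\leq v(F_x)=O(\ell)$. If $x\notin S$, then $v_{x,1}(G)=O(\ell)$ by Theorem~\ref{small}. The same theorem, applied to the relation at $g_xD$, then gives $v(\varphi(g_xD))=O(\ell)$. So $g_xD$ is full in either case, and repeating the argument proves the claim.

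An integral matrix in $\widetilde\Gamma$ of determinant divisible by $p$ kills some $x\in\cX$ modulo $p$, and is then divisible on the right by $g_x$. So every $g\in\widetilde\Gamma$ has the form $p^j\gamma g_{x_1}\cdots g_{x_n}$, with $\gamma\in\Gamma$ and $n\equiv v(\det g)\bmod2$. By the claim, fullness is preserved by all $g$ with $v(\det g)$ even. But $g_0$ fixes $D_0$ and has determinant $p$. Hence, if one of the divisors $gD_0$ is full, then all of them are.

Finally, by the normalization, $\varphi$ has valuation $0$ on one of the finitely many generators in Lemma~\ref{fg}. After passing to a subsequence, this is always the same generator, which is then full.
\end{proof}

\subsection{The zeros}\label{sec:zeros}

Theorem~\ref{large}~$(ii)$ only sees discs of radius at least $1/p$. To look inside such a disc, we use the relation at a neighbouring divisor.

\begin{lemma}\label{deeper}
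Let $\varphi$ be normalized on $\Delta$, and assume that $J$ is large. Let $D\in\Delta$, which may vary along the sequence, and put $P=\varphi(D)$. If $v(P)$ and $v(\varphi(g_\infty D))$ are $O(\ell)$, then
\[
Z_P(z,2)\leq J\rho_\infty(z)+O(\ell)\qquad\text{whenever }\rho_\infty(z)\geq\tfrac12 .
\]
\end{lemma}

\begin{proof}
The term with index $0$ in the relation at $g_\infty D$ is $F=P|g_0=P(X,pY)$. By Theorem~\ref{large}~$(ii)$ for the relation at $D$, we have $v(F)=v_{\infty,1}(P)=J+O(\ell)$. So Theorem~\ref{large}~$(iii)$ applies to $F$. Together with \eqref{lower} and \eqref{extrapolate}, it gives
\begin{equation}\label{Fbound}
v_{z',2}(F)\leq J+(w-J)\rho_0(z')+O(\ell)\qquad\text{whenever }\rho_0(z')\leq\tfrac12 .
\end{equation}

Write $z=(1:u_0)$, and put $c=\rho_\infty(z)$ and $z'=(p:u_0)$. The number $v_{z,2}(P)$ is the infimum of $v(P(1,u))$ on the disc $v(u-u_0)\geq2$. This equals the infimum of $v(F(1,u))$ on the disc $B=\{u:v(u-u_0/p)\geq1\}$.

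If $c=1$, this infimum is $v_{z',1}(F)$, and $\rho_0(z')=0$. So the lemma follows from \eqref{Fbound}.

If $c<1$, then $v(u)=c-1$ on $B$, and $\rho_0(z')=1-c$. The map $u\mapsto1/u$ takes $B$ onto the disc with centre $p/u_0$ and radius $p^{-(3-2c)}$. Since $F(1,u)=u^wF(1/u,1)$ and $3-2c\leq2$, we obtain from \eqref{Fbound}
\[
v_{z,2}(P)=v_{z',3-2c}(F)-w(1-c)\leq J+(w-J)(1-c)-w(1-c)+O(\ell)=Jc+O(\ell).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the theorem is false. Then there is a sequence of data $(f,\pm,z,t)$ along which the left side divided by $(1+t)\ell$ tends to infinity. The left side is at most $wt$, so $w\to\infty$. Normalize $\varphi$ on $\Delta_1$ and put $r=\varphi(D_0)$. We have $v(r)=O(\ell)$ by Theorem~\ref{content}, and $J=s+O(\ell)$ by Lemma~\ref{isrelation}. To reach a contradiction, it suffices to show along a subsequence that
\begin{equation}\label{goal}
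Z_r(z,t)=J\min\{t,\rho(z)\}+O((1+t)\ell),
\end{equation}
uniformly in $z$ and $t$.

\textbf{The case $J=O(\ell)$.} By concavity, it is enough to show that $Z_r(z,1)=O(\ell)$ for all $z$. Apply Theorem~\ref{small} to the relation at $D_0$. We are done unless $S=\{x\}$, and in that case the bound holds whenever $\rho_x(z)=0$.

We claim that then $x\in\{0,\infty\}$. Indeed, if $x\neq\infty$, the term $F_0=r|g_0$ has valuation $v_{\infty,1}(r)=O(\ell)$, so that $0\in S$. Now $f$ is an eigenform of the Fricke involution, so the zeros of $r$ are stable under $z\mapsto-1/(Nz)$. Since $p\nmid N$, this map preserves $d$. It exchanges $0$ and $\infty$. Hence the bound also holds when $\rho_x(z)>0$.

\textbf{The case of large $J$.} By \eqref{lower} and monotonicity,
\begin{equation}\label{lowerfinal}
Z_r(z,t)\geq J\min\{t,\rho(z)\}-O(\ell)\qquad\text{for all }z,t .
\end{equation}
We claim that
\begin{equation}\label{upperfinal}
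Z_r(z,2)\leq J\rho(z)+O(\ell)\qquad\text{for all }z .
\end{equation}
If $\rho(z)\leq\frac12$, this follows from Theorem~\ref{large}~$(ii)$, \eqref{lowerfinal} and \eqref{extrapolate}. Otherwise $\rho_x(z)>\frac12$ for some $x\in\cX$. Fix $\gamma\in\Gamma$ with $\gamma x\equiv\infty\bmod p$. By \eqref{hecke}, we have $Z_r(z,2)=Z_{\varphi(\gamma D_0)}(\gamma z,2)$, and $\rho_\infty(\gamma z)=\rho_x(z)$. By Theorem~\ref{content}, Lemma~\ref{deeper} applies to $D=\gamma D_0$. This proves \eqref{upperfinal}.

It remains to deduce the upper bound in \eqref{goal}. For $\rho(z)\leq t\leq2$ it follows from \eqref{upperfinal} by monotonicity. For $t\geq2$ it follows by concavity, since $Z_r(z,2)-Z_r(z,1)=O(\ell)$ by \eqref{lowerfinal} and \eqref{upperfinal}. Finally, let $0<t<\rho(z)=\rho_x(z)$. By continuity we may assume that $t$ is rational, and choose $z'$ with $d(z',x)=t$. Then
\[
Z_r(z,t)=Z_r(z',t)\leq Z_r(z',2)\leq Jt+O(\ell).
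\]
This proves \eqref{goal}.
\end{proof}

\subsection{The invariant $\mu_{\min}$}\label{sec:mu}

\begin{proof}[Proof of Theorem~\ref{mumin}]
Here $\varphi$ is normalized on $\Delta_0$. For every $D$ we have $v(\varphi(D)(1,0))\geq v_{\infty,1}(\varphi(D))\geq J$. So the lower bound follows from Lemma~\ref{isrelation}.

The group $\Gamma$ is dense in $\mathrm{SL}_2(\Z_p)$, which acts transitively on the primitive vectors of $\Z_p^2$. By \eqref{hecke} and continuity, we therefore have
\begin{equation}\label{points}
\mu_{\min}^\pm(f)\leq v(P)+\sum_{P(\alpha)=0}d(z,\alpha)
\end{equation}
for every non-zero value $P=\varphi(D)$ and every $z\in\PP(\Q_p)$. In particular, $\mu^\pm_{\min}(f)$ is finite. There are finitely many newforms of level $N$ and bounded weight. So it suffices to prove that $\mu_{\min}^\pm(f)\leq J+O(\ell)$ along a sequence with $w\to\infty$.

We claim that there are $P=\varphi(D)$ and $x\in\cX$ with
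\[
v(P)=0,\qquad Z_P(x,2)\leq J+O(\ell).
\]
If $J=O(\ell)$, take any $D$ with $v(\varphi(D))=0$. Theorem~\ref{small} provides $x$ with $Z_P(x,1)=O(\ell)$, and $Z_P(x,2)\leq2Z_P(x,1)$. If $J$ is large, note that the conditions $v(\varphi(D))>0$ and $v(\varphi(g_\infty D))>0$ define two proper subgroups of $\Delta_0$. Choose $D$ outside their union, and apply Lemma~\ref{deeper} with $z=x=\infty$. This proves the claim.

Let $n$ be the number of zeros $\alpha$ of $P$ with $d(x,\alpha)\geq2$. Since $Z_P(x,1)\geq J$ by (H2), we have
\[
n\leq Z_P(x,2)-Z_P(x,1)=O(\ell).
\]
Let $z$ be uniformly distributed in $\{z\in\PP(\Q_p):d(z,x)\geq2\}$. For any $\alpha$ and any integer $j\geq1$, the probability that $d(z,\alpha)>j+1$ is at most $p^{-j}$. So the mean of $\max\{0,d(z,\alpha)-2\}$ is at most $1/(p-1)$, and it is zero unless $d(x,\alpha)\geq2$. Hence there is $z\in\PP(\Q_p)$ with
\[
\sum_{P(\alpha)=0}d(z,\alpha)\leq Z_P(x,2)+\frac n{p-1}\leq J+O(\ell).
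\]
The theorem now follows from \eqref{points}.
\end{proof}

\end{document}
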